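\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thms}{Theorem S}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\hh{{\mathcal H}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}

\title{Weak hypercyclicity via finite dimensional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shkarin's criterion of weak hypercyclicity and show that its spectral assumption is superfluous. Namely, let $T$ be an operator on a separable Banach space. Suppose that $T$ is a contraction for a stronger inner product norm on a dense invariant subspace, and that each vector of this subspace has a backward orbit tending to $0$. Then $T$ is weakly hypercyclic. The proof uses only orthogonal projections onto finite dimensional spaces and Bessel's inequality. It also yields Shkarin's second criterion and his theorem on weakly hypercyclic coanalytic Toeplitz operators.
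\end{abstract}

\section{Introduction}

Scalars may be real or complex, except when Hardy spaces are discussed. We write $\N=\{1,2,\dots\}$ and $\Z_+=\{0,1,2,\dots\}$, and we denote the open unit disk by $\D$ and its boundary by $\T$. If $X$ is a Banach space, then $X^*$ is its dual and $L(X)$ is the set of bounded linear operators on $X$. An operator $T\in L(X)$ is \emph{weakly hypercyclic} if some orbit $\{T^nx:n\in\Z_+\}$ is weakly dense in $X$. By a \emph{backward orbit} of a vector $y$ we mean a sequence $\{u_n\}_{n\in\Z_+}$ in $X$ with $u_0=y$ and $Tu_{n+1}=u_n$ for all $n$. Background can be found in \cite[Chapter~10]{bm}.

Chan and Sanders \cite{cs} found a weakly hypercyclic operator with no norm dense orbit. Their operator is a weighted shift, and such shifts were studied further by Shkarin \cite{sh1}. Later Shkarin obtained the following general criterion \cite[Theorem~1.2]{sh2}.

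\begin{thms}
Let $T$ be a bounded operator on a separable infinite dimensional Banach space $X$, and let $F$ be a dense linear subspace with $T(F)\subseteq F$. The following conditions together imply that $T$ is weakly hypercyclic.
\begin{itemize}\itemsep=-2pt
\item[\rm(B1)] There are an inner product $\langle\cdot,\cdot\rangle$ on $F$, with norm $\|\cdot\|_0$, and a constant $c$ such that $\|x\|\leq c\|x\|_0$ for all $x\in F$.
\item[\rm(B2)] $T|_F$ extends to an isometry of the completion of $(F,\|\cdot\|_0)$, and this isometry has no non-zero invariant subspace of finite dimension.
\item[\rm(B3)] Each vector of $F$ has a backward orbit tending to $0$ in the norm of $X$.
\end{itemize}
\end{thms}

We prove a stronger statement, in which (B2) is reduced to an inequality.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space, $T\in L(X)$, and let $F$ be a dense $T$-invariant linear subspace satisfying {\rm(B1)}, {\rm(B3)} and
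\begin{itemize}
\item[\rm(C)] $\|Tx\|_0\leq\|x\|_0$ for all $x\in F$.
\end{itemize}
Then $T$ is weakly hypercyclic.
\end{theorem}

The same construction gives the companion criterion \cite[Theorem~1.3]{sh2}, again for contractions rather than isometries.

\begin{theorem}\label{second}
Theorem~$\ref{main}$ remains true if {\rm(B3)} is replaced by the following two assumptions: $\langle T^nx,y\rangle\to0$ for all $x,y\in F$, and each vector of $F$ has a backward orbit whose norm closure in $X$ contains $0$.
\end{theorem}

The operator of Chan and Sanders shows what the hypotheses look like in practice.

\begin{example}\label{shift}
Let $2\leq p<\infty$ and let $\{\delta_n\}$ be the canonical basis of $\ell_p(\Z)$. The shift given by $T\delta_n=2\delta_{n-1}$ for $n>0$ and $T\delta_n=\delta_{n-1}$ for $n\leq0$ is weakly hypercyclic.
\end{example}

\begin{proof}
Put $b_n=\min\{1,2^{-n}\}\delta_n$ and declare these vectors orthonormal in their span $F$. Then $\|x\|_p\leq\|x\|_2\leq\|x\|_0$ on $F$. Conditions (C) and (B3) hold because $Tb_n=b_{n-1}$ and $\|b_n\|_p\to0$ as $n\to+\infty$.
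\end{proof}

The principal application in \cite{sh2} concerns the operator $T_gf=gf$ on the Hardy space $H^2(\D)$. We recover it as well.

\begin{theorem}[{\cite[Theorem~1.9]{sh2}}]\label{toe}
Suppose that $g\in H^\infty(\D)$ is non-constant, $|g|\geq1$ on $\D$, and $|g|=1$ on a set $A\subseteq\T$ of positive Lebesgue measure. Then $T_g^*$ is weakly hypercyclic on $H^2(\D)$.
\end{theorem}

The only earlier proof of Theorem~S known to us is the original one. There, as in the usual proof of the Kitai--Gethner--Shapiro criterion \cite{gs}, the required vector is a series of remote terms of backward orbits. When a power of $T$ carries one summand to its target, the earlier summands produce a large error. In \cite{sh2} one waits until this error is \emph{almost} orthogonal to the previous ones. Suitable times are found from (B2) by means of the Wold decomposition, the spectral theorem and Wiener's lemma on continuous measures. The defects of orthogonality are then controlled through two auxiliary criteria for double sequences and a Gram matrix estimate.

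Our observation is that there is no need to wait. The component of the error in any prescribed finite dimensional subspace of $F$ stays bounded, so (B3) allows us to \emph{cancel} it by an arbitrarily small perturbation. The errors become exactly orthogonal, and Pythagoras' theorem bounds their size. None of the tools just listed is needed.

The remaining ingredients have precedents. That an orthogonal sequence with $\sum\|e_k\|^{-2}=\infty$ clusters weakly at $0$ is shown in Kadets \cite[Theorem~3.1]{ka}; see also \cite[Lemma~2.2]{sh1}. It is used for the same purpose in \cite{sh2}. Targets are placed along arithmetic progressions in \cite[Lemma~3.2]{sh1}. Our Lemma~\ref{targets} combines simple forms of these two ideas, and we prove it in full. In the theory of norm hypercyclicity it is familiar that bounded or relatively compact orbits can stand in for orbits tending to $0$; compare \cite{bbp,gr}.

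In Section~\ref{s2} we deduce Theorem~\ref{toe} from Theorem~\ref{main}. Section~\ref{s3}, which is independent of Section~\ref{s2}, contains the proofs of both criteria. Section~\ref{s4} comments on the hypotheses.

\section{Application to coanalytic Toeplitz operators}\label{s2}

Assuming Theorem~\ref{main} for the moment, we put it in a convenient form.

\begin{corollary}\label{factor}
Let $X$ be a separable Banach space and let $T\in L(X)$ be such that each vector has a backward orbit tending to $0$ in norm. Suppose that $TJ=JV$, where $V$ is a contraction on a Hilbert space $\hh$ and $J:\hh\to X$ is a bounded operator with dense range. Then $T$ is weakly hypercyclic.
\end{corollary}

\begin{proof}
The space $F=J(\hh)$ is dense and $T$-invariant. Transfer the inner product of $(\ker J)^\perp$ to $F$ by $J$. Then $\|Jh\|_0\leq\|h\|$ for all $h\in\hh$, with equality on $(\ker J)^\perp$. If $x=Jh$ with $h\perp\ker J$, then $\|x\|\leq\|J\|\|x\|_0$ and $\|Tx\|_0=\|JVh\|_0\leq\|h\|=\|x\|_0$. So Theorem~\ref{main} applies.
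\end{proof}

\begin{proof}[Proof of Theorem~$\ref{toe}$]
By the open mapping theorem, $|g|>1$ on $\D$. The inverse $T_{1/g}^*$ of $T_g^*$ is a contraction, and it multiplies the reproducing kernel at $w\in\D$ by $1/\overline{g(w)}$. Since the kernels span a dense subspace, $(T_g^*)^{-n}f\to0$ for all $f\in H^2(\D)$.

Regard $\hh=L^2(A)$ as a subspace of $L^2(\T)$. Let $J$ be the restriction to $\hh$ of the orthogonal projection onto $H^2(\D)$, and let $V\phi=\overline g\phi$ for $\phi\in\hh$. Then $\|V\|=1$, and $T_g^*J=JV$ because
$$
\langle T_g^*J\phi,f\rangle=\langle\phi,gf\rangle=\langle JV\phi,f\rangle\qquad(\phi\in\hh,\ f\in H^2(\D)).
$$
A function in $H^2(\D)$ orthogonal to $J(\hh)$ vanishes almost everywhere on $A$ and is therefore zero. Hence $J$ has dense range, and Corollary~\ref{factor} applies.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{second}}\label{s3}

We first choose the targets at which the orbit will aim.

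\begin{lemma}\label{targets}
Let $F$ be a dense linear subspace of a separable Banach space $X$, satisfying {\rm(B1)}. There is a sequence $\{y_k\}_{k\in\N}$ in $F$ with the following properties.
\begin{itemize}\itemsep=-2pt
\item[\rm(i)] $\|y_1\|_0^2+\dots+\|y_k\|_0^2\leq k$ for all $k$.
\item[\rm(ii)] If $e_k\in F$ are pairwise orthogonal, $\|e_k\|_0^2=O(k)$, and $w_k\in X$ satisfy $\|w_k-y_k-e_k\|\to0$, then $\{w_k:k\in\N\}$ is weakly dense in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a sequence $\{v_j\}_{j\in\Z_+}$ in $F$ which is dense in $X$. Delaying its terms by inserting zeros, we may assume that $\|v_j\|_0^2\leq j$. Put $y_k=v_{\nu(k)}$, where $\nu(k)$ is the exponent of $2$ in $k$. Then (i) holds, since $\nu(1)+\dots+\nu(k)=\sum_{j\geq1}\lfloor k/2^j\rfloor\leq k$.

To prove (ii), fix $j\in\Z_+$ and $f_1,\dots,f_r\in X^*$. By (B1), each $f_i$ is bounded on $(F,\|\cdot\|_0)$. Bessel's inequality gives $\sum_{e_k\neq0}|f_i(e_k)|^2/\|e_k\|_0^2<\infty$, and hence
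$$
\sum_{k=1}^\infty\frac{|f_1(e_k)|^2+\dots+|f_r(e_k)|^2}{k}<\infty.
$$
But $\sum1/k$ diverges over the arithmetic progression $\{k:\nu(k)=j\}$. So the numerators tend to $0$ along a subsequence of this progression, and along it $f_i(w_k)\to f_i(v_j)$ for $1\leq i\leq r$. Thus the weak closure of $\{w_k:k\in\N\}$ contains every $v_j$. Being norm closed, it equals $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\{y_k\}$ be given by Lemma~\ref{targets}. Starting from $n_0=0$ and $x_0=z_0=0$, we construct integers $n_1<n_2<\dots$, vectors $x_k\in X$ and pairwise orthogonal vectors $e_k\in F$ such that, for $k\in\N$,
\begin{align}
&z_k:=T^{n_k}x_k=y_k+e_k,\quad\text{where $e_k\perp y_k$ and $\|e_k\|_0\leq\|z_{k-1}\|_0$},\label{hit}\\
&\|T^m(x_k-x_{k-1})\|\leq2^{-k}\quad\text{for $0\leq m\leq n_{k-1}$}.\label{small}
\end{align}

Suppose that $k-1$ steps have been made. Let $P$ be the orthogonal projection of $F$ onto the finite dimensional space
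$$
G=\spann\{y_k,e_1,\dots,e_{k-1}\}.
$$
Applying (B3) to a basis of $G$, we obtain linear maps $S_n:G\to X$ with $T^nS_n=I_G$ and $\|S_n\|\to0$. For $n>n_{k-1}$ put
$$
h_n=T^nx_{k-1}=T^{n-n_{k-1}}z_{k-1}\in F\qquad\text{and}\qquad u_n=S_n(y_k-Ph_n).
$$
By (C), $\|h_n\|_0\leq\|z_{k-1}\|_0$. Hence the vectors $y_k-Ph_n$ are bounded in $G$, and $u_n\to0$ in $X$. Choose $n$ so large that $x_k=x_{k-1}+u_n$ satisfies (\ref{small}), and set $n_k=n$ and $e_k=h_n-Ph_n$. Then
$$
T^{n_k}x_k=h_n+(y_k-Ph_n)=y_k+e_k,\qquad e_k\perp G,\qquad\|e_k\|_0\leq\|h_n\|_0\leq\|z_{k-1}\|_0.
$$
This completes the induction.

By (\ref{hit}) and Pythagoras' theorem, $\|z_k\|_0^2\leq\|y_k\|_0^2+\|z_{k-1}\|_0^2$. So $\|e_k\|_0^2\leq\|z_k\|_0^2\leq k$ by Lemma~\ref{targets}(i). By (\ref{small}), the $x_k$ converge to some $x\in X$, and
$$
\|T^{n_k}x-y_k-e_k\|\leq\sum_{l>k}\|T^{n_k}(x_l-x_{l-1})\|\leq2^{-k}.
$$
By Lemma~\ref{targets}(ii), the orbit of $x$ is weakly dense. \qed

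\subsection{Proof of Theorem~\ref{second}}

We repeat the construction with the same definitions of $G$, $P$ and $h_n$. Now $Ph_n$ need not be cancelled: $\|Ph_n\|_0\to0$, because $\langle h_n,y\rangle\to0$ for each $y$ in the finite dimensional space $G$.

Let $\{u_n\}$ be a backward orbit of $y_k$ with $\liminf\|u_n\|=0$. (If $y_k=0$, take $u_n=0$. Otherwise no term of a backward orbit vanishes, so the hypothesis provides such an orbit.) Choose $n_k=n>n_{k-1}$ so that $x_k=x_{k-1}+u_n$ satisfies (\ref{small}) and $d_k=Ph_n$ satisfies $\|d_k\|_0\leq1/k$. With $e_k=h_n-Ph_n$ as before, we have in place of (\ref{hit})
$$
z_k:=T^{n_k}x_k=(y_k+d_k)+e_k,\qquad y_k+d_k\in G,\qquad e_k\perp G,\qquad\|e_k\|_0\leq\|z_{k-1}\|_0.
$$
Thus $\|z_k\|_0^2\leq2\|y_k\|_0^2+2+\|z_{k-1}\|_0^2$, whence $\|e_k\|_0^2\leq\|z_k\|_0^2\leq4k$. The limit $x$ of the $x_k$ satisfies $\|T^{n_k}x-y_k-e_k\|\leq2^{-k}+c/k$, and Lemma~\ref{targets}(ii) applies again. \qed

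\section{Further comments}\label{s4}

The hypothesis that $\|\cdot\|_0$ comes from an inner product cannot be omitted. Consider the shift of Example~\ref{shift} on $\ell_p(\Z)$ with $1\leq p<2$. It satisfies (B3) on $F=\spann\{b_n:n\in\Z\}$, and it is an isometry for the stronger norm $\|\sum a_nb_n\|_0=(\sum|a_n|^p)^{1/p}$. It has no norm dense orbit, since $\|Tx\|_p\geq\|x\|_p$ for all $x$. By \cite[Theorem~1.6]{sh1}, a weakly hypercyclic bilateral weighted shift on $\ell_p(\Z)$ with $p<2$ has a norm dense orbit. So this shift is not weakly hypercyclic.

Our proof shows where the borderline lies. The errors $e_k$ grow at most like $\sqrt k$, and Bessel's inequality copes with this rate because the harmonic series diverges. The spectral type of $T|_F$ plays no part.

\end{document}
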